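\documentclass[11pt]{amsart}
\usepackage{amsthm,amssymb,mathtools}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
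\theoremstyle{remark}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{On skew braces and braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solution of the Yang--Baxter equation attached to a skew brace $A$ makes the braid group act on $A^n$. For $n=2$, Smoktunowicz and Vendramin showed that the resulting permutation group has order twice the exponent of the additive group modulo its center. We study the order of this group for all $n$ and find its asymptotic behavior for every finite skew brace. If $A$ is not classical, the logarithm of the order of the pure braid group image is $Cn^{b+1}e^n+O(n^be^n)$, where the integers $b,e$ and the constant $C>0$ are described in terms of the additive group. For nilpotent additive groups there is an exact product formula.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

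Guarnieri and Vendramin~\cite{GV} attached to each skew brace $A$ a non-degenerate solution $r_A$ of the Yang--Baxter equation. The maps $\id^{i-1}\times r_A\times\id^{n-i-1}$ satisfy the braid relations. They therefore generate a quotient $B_n(A)$ of the braid group $B_n$, which acts on $A^n$.

Let $A$ be finite with additive group $G\neq1$. Smoktunowicz and Vendramin proved in~\cite[Theorem 3.13]{SV} that $r_A$ has order $2d$, where $d$ is the exponent of $G/Z(G)$. In other words, $|B_2(A)|=2d$. We ask for the order of $B_n(A)$. If $A$ is classical, that is, if $G$ is abelian, the answer is $n!$. Our main result covers all other finite skew braces.

\begin{mainthm}
Let $A$ be a finite skew brace with non-abelian additive group $G$. There are integers $e\geq1$ and $b\geq0$ and a real number $C>0$ such that
\[
\log\frac{|B_n(A)|}{n!}=C\,n^{b+1}e^n+O(n^be^n).
\]
The integers $e$ and $b$ depend only on the variety generated by $G/Z(G)$, and $e=1$ if and only if $G$ is nilpotent. The constant $C$ is given by~\eqref{eq:C}. It is a rational combination of logarithms of primes dividing $|G/Z(G)|$.
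\end{mainthm}

The table lists some values, which are obtained in Proposition~\ref{pro:exact} and Examples~\ref{exa:frobenius} and~\ref{exa:simple}.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c}
Additive group $G$ & $e$ & $b$ & $C$\\ \hline
nilpotent of class two & $1$ & $1$ & $\frac12\log d$\\
non-abelian of order $pq$, $q<p$ primes & $q$ & $1$ & $\frac12(1-q^{-2})\log p$\\
$\Alt(4)$ & $3$ & $1$ & $\frac49\log2$\\
non-abelian simple & $|G|$ & $0$ & $\frac{1}{|G||\Aut G|}\sum_{g\in G}\log|g^G|$
\end{tabular}
\end{center}

For nilpotent $G$, Proposition~\ref{pro:exact} expresses every $|B_n(A)|$ through finitely many integers, the first of which is $d$. For general $G$ we do not obtain a closed formula for the exact order.

The action on $A^n$ is equivalent to the Hurwitz action on $G^n$; see~\cite{LYZ,So}. Etingof, Rowell and Witherspoon~\cite{ERW} studied the braid group images coming from quantum doubles, which include this action. They showed that the pure braid image of a $p$-group is a $p$-group, and asked how the image is related to $G$ in general. The closest results on large images concern particular sets of tuples. Roberts and Venkatesh~\cite{RV} proved that the monodromy is alternating or symmetric for groups close to simple groups, and Allcock and Hall~\cite{AH} treated certain solvable groups. For relatively free groups, the contrast between polynomial and exponential growth of the logarithm of the order is due to Higman~\cite{Hi} and P.~M.~Neumann~\cite{Ne}. We know of no earlier determination of the leading term of $\log|B_n(A)|$.

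Several of our tools are borrowed. The decomposition of words by retractions is Higman's, and its use with supplements of normal subgroups goes back to Oates and Powell~\cite{OP}; see~\cite[Chapters 3 and 5]{HN}. Conjugating a block of entries with trivial product is the device of Conway and Parker; see the appendix of~\cite{FV}. Lemma~\ref{lem:reciprocity} is an analogue of the cyclic symmetry of Milnor's link invariants~\cite{Mi}. When $G$ is not solvable we use theorems of Liebeck and Saxl~\cite{LS} and Babai~\cite{Ba}, and hence the classification of finite simple groups.

\medskip
Section~\ref{preliminaries} collects facts on braids and proves the product formula. In Section~\ref{words} we define $e$ and $b$ and split a word into contributions indexed by the normal subgroups of index $e$ of a free group. Section~\ref{upper} bounds the possible contributions of a braid. The main task is to show that almost all of them can be prescribed independently. The tools for this are built in Sections~\ref{nonabelian} and~\ref{abelian}, from alternating groups and from elementary matrices. The theorem is proved in Section~\ref{order}, which ends with examples.

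\subsection*{Notations and conventions}

Throughout, $A$ is a finite skew brace with additive group $G\ne1$, and $\overline G=G/Z(G)$. The letter $e$ always denotes an integer. Implied constants depend only on $G$, \emph{bounded} means bounded independently of $n$, and $n$ is large in asymptotic statements. Automorphisms are composed as maps. We write $[x,y]=xyx^{-1}y^{-1}$ and $\ncl{c}$ for the normal closure of $c$. Abelian groups are often written additively.

\section{Preliminaries}\label{preliminaries}

\subsection{The Hurwitz action}

Put $\lambda_a(a')=a^{-1}(a\circ a')$. Then $r_A(a,a')$ is the pair with first entry $\lambda_a(a')$ and with $\circ$-product $a\circ a'$.

Let $\Phi=\Phi_n$ be the free group on $x_1,\dots,x_n$. We regard $B_n$ as the subgroup of $\Aut\Phi$ generated by
\[
\sigma_i\colon\quad x_i\mapsto x_{i+1},\quad x_{i+1}\mapsto x_{i+1}^{-1}x_ix_{i+1},\quad x_j\mapsto x_j\ \ (j\neq i,i+1).
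\]
Let $P=P_n$ be the pure braid group. Standard facts on braids can be found in~\cite[Chapter 1]{Bi}.

\begin{lem}[\cite{LYZ,So}]
The group $B_n(A)$ is isomorphic to the permutation group induced by $B_n$ on $\Hom(\Phi,G)=G^n$.
\end{lem}

\begin{proof}
Define a bijection $A^n\to G^n$ by $g_1\cdots g_j=a_1\circ\dots\circ a_j$ for all $j$. Applying $r_A$ to $(a_i,a_{i+1})$ preserves these products for $j\ne i$ and turns the $i$-th into $g_1\cdots g_{i-1}g_{i+1}$. So $(g_i,g_{i+1})$ becomes $(g_{i+1},g_{i+1}^{-1}g_ig_{i+1})$.
\end{proof}

Let $P_n(A)$ be the image of $P$. Looking at tuples with just one non-trivial entry, we see that $|B_n(A)|=n!\,|P_n(A)|$.

\subsection{Longitudes}

Put $p_j=x_1\cdots x_j$ and $z_j=p_jp_{j-1}^{-1}$. The $z_j$ form a basis of $\Phi$. The \emph{longitudes} of $\beta\in P$ are the unique words $u_j=u_j(\beta)$, with exponent sum zero in $x_j$, such that
\[
\beta(z_j)=p_{j-1}u_jx_ju_j^{-1}p_{j-1}^{-1}.
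\]
With $Y_j=p_j^{-1}\beta(p_j)$, direct calculation gives
\begin{gather}
Y_j=[x_j^{-1},u_j]\,Y_{j-1},\qquad \beta(x_j)=Y_{j-1}^{-1}x_jY_j,\label{eq:Y}\\
u_j(\beta\gamma)=Y_{j-1}\,\beta(u_j(\gamma))\,Y_{j-1}^{-1}\,u_j(\beta).\label{eq:product}
\end{gather}
The longitudes of $\sigma_i\beta\sigma_i^{-1}$ are the images under $\sigma_i$ of
\begin{equation}\label{eq:conj}
u_1,\ \dots,\ u_{i-1},\quad x_iu_{i+1}x_i^{-1},\quad x_i[x_{i+1}^{-1},u_{i+1}]x_i^{-1}u_i,\quad u_{i+2},\ \dots,\ u_n.
\end{equation}

For a normal subgroup $K$ of $\Phi$, let $P(K)$ be the set of pure braids whose longitudes lie in $K$. The formulas above have the following consequences. The set $P(K)$ is a subgroup, and it acts trivially on $\Phi/K$. Two pure braids $\beta,\gamma$ have the same longitudes modulo $K$ if and only if $\gamma\beta^{-1}\in P(K)$, so $|P:P(K)|\le|\Phi:K|^n$. Finally, $\alpha P(K)\alpha^{-1}=P(\alpha K)$ for $\alpha\in B_n$.

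Let $Z_j$ be the group of words $w$ such that $[w,x_j]$ is a law of $G$. Then
\begin{equation}\label{eq:count}
|P_n(A)|\text{ is the number of tuples }(u_j(\beta)Z_j)_{j},\quad\beta\in P.
\end{equation}

Let $\varphi\colon\Phi\to H$ be a homomorphism with kernel $R$. We call $\varphi(w)$ the \emph{color} of $w$. Let $M$ be the free left $\Z H$-module on $X_1,\dots,X_n$. The Fox derivative $\partial w=\sum_j(\partial_jw)X_j$ is defined by $\partial x_j=X_j$ and $\partial(ww')=\partial w+\varphi(w)\partial w'$. For surjective $\varphi$ it identifies $R/[R,R]$ with a submodule of $M$ with torsion-free quotient. A braid with $\varphi\beta=\varphi$ acts on $M$ by $X_j\mapsto\partial\beta(x_j)$. A bar denotes the involution of $\Z H$ extending $h\mapsto h^{-1}$.

\subsection{Operations on braids}

An \emph{interval} is a product $c=x_fx_{f+1}\cdots x_k$. For $x_j$ in $c$ put $s_j=x_f\cdots x_{j-1}$. Let $\Phi_c$ be generated by the $x_j$ outside $c$. By~\eqref{eq:Y}, if $c\in R$ and $\beta\in P(R)$, then
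\begin{equation}\label{eq:interval}
\partial\beta(c)=\partial c+\sum_{x_j\text{ in }c}(\varphi(x_j)^{-1}-1)\,\partial u_j.
\end{equation}

Let $\theta\colon\Phi_m\to\Phi_n$ send the generators to disjoint intervals in increasing order. \emph{Cabling} is the homomorphism $P_m\to P_n$, $\beta\mapsto\beta^\theta$, with
\[
u_j(\beta^\theta)=s_j^{-1}\theta(u_i(\beta))s_j\quad\text{for $x_j$ in }\theta(x_i),
\]
the other longitudes being trivial. Deleting the $i$-th strand and inserting it again gives a retraction $\pi_i$ of $P$. It replaces $u_i$ by $1$ and sets $x_i=1$ in the other longitudes. The $\pi_i$ commute.

The kernel of $\pi_i$ is free on the braids with $u_s=x_i^{-1}$, $u_i=x_s^{-1}$ and no other non-trivial longitude, where $s\neq i$. Taking $u_i$ modulo $\ncl{x_i}$ is an anti-isomorphism from this kernel to $\Phi_{x_i}$. Cabling the $i$-th strand, we get for every interval $c$ an anti-homomorphism $\beta_c\colon\Phi_c\to P$. We say that $\beta_c(w)$ \emph{pushes $c$ along $w$}. Modulo $\ncl c$, its longitudes are $s_j^{-1}ws_j$ inside $c$ and $1$ outside $c$; it conjugates the generators in $c$ by $w$ and fixes the others. It conjugates $c$ itself by an element of $w\ncl c$.

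\begin{lem}\label{lem:push}
If $c\in R$, $w\in R\cap\Phi_c$ and $x_j$ is outside $c$, then $\partial u_j(\beta_c(w))=\overline{\partial_jw}\,\partial c$.
\end{lem}

\begin{proof}
We may assume that $c$ is a generator. For any $w\in\Phi_c$ write $\partial u_j(\beta_c(w))=\kappa(w)\partial c$. By~\eqref{eq:product}, $\kappa(w'w)=\kappa(w')\varphi(w)+\kappa(w)$. The function $-\overline{\partial_j(w^{-1})}$ obeys the same rule and agrees with $\kappa$ on the $x_s^{-1}$. For $w\in R$ it equals $\overline{\partial_jw}$.
\end{proof}

The moves $\sigma_i^{\pm1}$ carry any chosen entries of a tuple, unchanged, to its left or right end. The other entries are replaced by conjugates.

\begin{lem}\label{lem:pattern}
Let $\xi\colon\Phi\to S$ be onto a finite group, and let $g_1,\dots,g_m\in S$. Suppose that the conjugacy class of each $g_i$ contains more than $m+|S|^2$ entries of $\xi$. Then, for some $\alpha\in B_n$, the tuple $\xi\alpha$ consists of $g_1,\dots,g_m$ followed by at most $|S|$ constant runs.
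\end{lem}

\begin{proof}
Some conjugate of $g_1$ occurs more than $|S|$ times. Move $|S|+1$ copies to the left. The first $|S|$ form an interval $c\in\ker\xi$, and $\xi(\Phi_c)=S$. Pushing $c$ makes the first entry equal to $g_1$, and the other entries still generate $S$. Continue with these in the same way. Finally, order $S$ and make the last $n-m$ entries lexicographically minimal in their braid orbit. They are then non-decreasing.
\end{proof}

\begin{lem}\label{lem:orbit}
Let $K_0\subseteq K$ be normal in $\Phi$, with $|\Phi:K_0|=s$ finite. Then $|P(K):P(K_0)|\geq|K:K_0|^{n-s^2}$.
\end{lem}

\begin{proof}
We use induction and may assume $n>s^2$. After applying a braid, the last $s+1$ generators are congruent modulo $K_0$. The last $s$ of them form an interval $c\in K_0$, and $\Phi_c$ maps onto $\Phi/K_0$. Consider the products $\beta\gamma$, where $\beta=\beta_c(w)$ with $w\in K\cap\Phi_c$, and $\gamma\in P_{n-1}\cap P(K)$. The last longitude $u_n(\beta\gamma)=u_n(\beta)$ takes $|K:K_0|$ values modulo $K_0$. For fixed $\beta$, the longitudes of $\beta\gamma$ modulo $K_0$ determine the coset of $\gamma$ modulo $P(\beta^{-1}K_0)$. Since $\Phi_{n-1}$ maps onto $\Phi/\beta^{-1}K_0$, the inductive hypothesis applies to these cosets.
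\end{proof}

\subsection{A product formula}

Suppose that a group has finitely many commuting retractions $\pi_i$. Writing $w=(w\pi_i(w)^{-1})\pi_i(w)$ for each $i$ in turn gives \emph{Higman's decomposition}. Every $w$ is uniquely an ordered product of elements $w_S$, where $w_S$ is killed by the $\pi_i$ with $i\in S$ and fixed by the others. If $\pi_i(w)=1$, only factors with $i\in S$ occur. We call the factor killed by all $\pi_i$ the \emph{Brunnian part} of $w$. A word killed by each of $k$ substitutions $x_i\mapsto1$ is a product of commutators involving all these variables; see~\cite[\S33]{HN}.

\begin{pro}\label{pro:exact}
Let $d_k$ be the number of elements of $P_k(A)$ that fix every tuple of $G^k$ having an entry $1$. Then
\[
|B_n(A)|=n!\prod_{k=2}^nd_k^{\binom nk},
\]
and $d_2=d$. If $G$ is nilpotent of class $c$, then $d_k=1$ for $k>c$.
\end{pro}

\begin{proof}
By~\eqref{eq:count}, deleting and inserting strands are well defined on the groups $P_n(A)$. So Higman's decomposition gives the formula. The generator of $P_2$ conjugates $(g_1,g_2)$ by $g_1g_2$, whence $d_2=d$. If $\beta$ is counted by $d_k$, then $x_j^{-1}\beta(x_j)$ is killed by each $x_i\mapsto1$ in the relatively free group of the variety of $G$. It therefore lies in the $k$-th term of the lower central series.
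\end{proof}

\section{Words and levels}\label{words}

From now on $G$ is non-abelian. Let $\fV$ be the variety generated by $\overline G$. It is locally finite, and its nilpotent members have class at most some $D$.

\begin{defn}
Let $e$ be the least integer such that $\fV$ is generated by its finite members having a nilpotent normal subgroup of index at most $e$. A finite member of $\fV$ is \emph{small} if it has a nilpotent normal subgroup of index less than $e$.
\end{defn}

Thus $e=1$ if and only if $G$ is nilpotent. In any free group, let $V$ be the subgroup of laws of $\overline G$, and $W$ the subgroup of words that are laws of all small groups. Note that $V\subseteq Z_j$.

A \emph{level} is a normal subgroup $R\supseteq V$ of index at most $e$. It is a \emph{top level} if the index is $e$. Let $R_*$, respectively $R_p$, be the least normal subgroup containing $V$ modulo which $R$ is nilpotent, respectively a $p$-group. The \emph{value of $w$ at $R$} is its image in $\Phi/R_*$. A braid is \emph{trivial at $R$} if it lies in $P(R_*)$.

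The intersection of all the $R_*$ is $V$, and the intersection of those with $R$ not a top level is $W$. There are $O(m^n)$ levels of index $m$, and $\log|\Phi:R_*|=O(n^D)$. Hence
\begin{equation}\label{eq:W}
\log|\Phi:W|=O(n^D(e-1)^n).
\end{equation}

A \emph{coloring} is an epimorphism $\varphi$ from a free group onto a group $H\in\fV$ of order $e$. We write $R=\ker\varphi$ and $\Theta_\varphi=WR_*/R_*$. Color-preserving homomorphisms induce maps of these groups. Elements whose colors do not generate $H$ generate a small subgroup of $\Phi/R_*$. So a word of $W$, evaluated at such elements, has trivial value at $R$.

\begin{defn}
Let $\Psi_s$ be free on generators $y_h$ of color $h$, for $h\in H$, and generators $\ep_1,\dots,\ep_s$ of color $1$. Let $\cN_s(H)$ consist of the elements of its group $\Theta$ that are killed by each substitution $\ep_i\mapsto1$. Let $b$ be the largest $s$ such that $\cN_s(H)\neq1$ for some $H$. We write $\cN=\cN_b(H)$.
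\end{defn}

Let $\varphi$ be a coloring of $\Phi$. Keep the first generator of each color, and replace every other $x_s$ by $x_sx_{s'}^{-1}$, where $x_{s'}$ is the kept generator of the same color. Prescribed generators of color $1$ may also be left as they are and counted among the new ones. Apply Higman's decomposition to the retractions killing the new generators. It shows that
\begin{equation}\label{eq:higman}
\text{every element of $\Theta_\varphi$ is a product of factors $w_S$ coming from $\cN_{|S|}(H)$.}
\end{equation}
Since $W\ne V$ in some free group and $\cN_s(H)=1$ for $s>D$, the integer $b$ exists. If $e=1$, then $b$ is the class of $\overline G$, so $b\geq1$.

By~\eqref{eq:higman}, an element of $\Theta_\varphi$ killed by $b+1$ generators of color $1$ is trivial. For $t\in\cN$ and $r\in R^b$, let $t(r)\in\Theta_\varphi$ be obtained by substituting $r_i$ for $\ep_i$ and any element of color $h$ for $y_h$. The words
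\[
t|_{y_h\mapsto\ep y_h}\,t^{-1},\qquad t(\dots,\ep\ep',\dots)\,t(\dots,\ep',\dots)^{-1}t(\dots,\ep,\dots)^{-1},\qquad[t,\ep]
\]
are killed by $b+1$ generators of color $1$. So $t(r)$ is well defined, is a homomorphism in each $r_i$, and is centralized by $R$. An element killed by $b$ generators of color $1$ is some $t$ evaluated at these generators.

Let $N_\varphi$ be the normal subgroup of $\Phi/R_*$ generated by the $t(r)$; they already generate it as a subgroup. If $b=0$, then $N_\varphi=\Theta_\varphi\simeq\cN$. If $b\ge1$, then $N_\varphi$ is central in $R/R_*$ and is an $H$-module. If $b\geq2$, it lies in the derived subgroup of $R/R_*$. Let $N$ consist of the words of $W$ with value in $N_\varphi$ at every top level.

For $w\in N_\varphi$ and a set $I$ of $b$ indices, the \emph{component} $w_I\in\cN$ is defined as follows. Substitute $\ep_sy_{\varphi(x_s)}$ for $x_s$ if $s\in I$, substitute $y_{\varphi(x_s)}$ otherwise, and take the Brunnian part in the $\ep_s$. If $b=0$, the only component is $w$ itself. If $b=1$ and $w=t(r)$, then $w_s=t(\partial_sr\cdot\ep)$.

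In~\eqref{eq:higman}, the factors with $|S|=b$ are given by the components at the sets avoiding the kept generators. There are $O(n^{b-1})$ remaining factors. Hence, for $b\geq1$,
\begin{equation}\label{eq:size}
\parbox{0.84\textwidth}{these components determine an element of $N_\varphi$ up to $\exp O(n^{b-1})$ choices, and $\log|\Theta_\varphi:N_\varphi|=O(n^{b-1})$.}
\end{equation}
Together with~\eqref{eq:W}, this gives, for all $b$,
\begin{equation}\label{eq:PN}
\log|P:P(N)|=O(n^be^n).
\end{equation}

\begin{lem}\label{lem:abelian}
Let $L$ be an abelian minimal normal subgroup of $H$, of exponent $\ell$. Then $\ell$ does not divide $|\cN|$, and $\sum_{l\in L^b}t(l_1r_1,\dots,l_br_b)=0$ for all $t\in\cN$ and $r\in R^b$. If $b=0$, then $\cN=1$.
\end{lem}

\begin{proof}
Let $U=\Phi/R_*$, and let $Q$ be the Hall $\ell'$-subgroup of $R/R_*$. The group $U/Q$ is small, so $\Theta_\varphi\subseteq Q$. Let $S$ be a Sylow $\ell$-subgroup of the preimage of $L$. By the Frattini argument, the normalizer of $S$ in $U$ maps onto $H$. It contains the nilpotent normal subgroup $S\times C_Q(S)$ with index $e/|L|$, so it is small. Choosing the $y_h$ in this normalizer shows that $t(r)=0$ for $r\in C_Q(S)^b$. Finally, $C_Q(S)$ maps onto the fixed points of $L$ in $Q/[Q,Q]$.
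\end{proof}

Let $L_1,\dots,L_k$ be the non-abelian minimal normal subgroups of $H$. By the Frattini argument, $L_i$ has a proper supplement $D_i$ in $H/C_H(L_i)$. A \emph{mixed difference} of a function $F\colon H^m\to\cN$ is an element
\[
\prod_{S\subseteq\{1,\dots,k\}}F\Bigl(h\prod_{i\in S}l_i\Bigr)^{(-1)^{|S|}},\qquad h\in H^m,\quad l_i\in L_i^m.
\]
For $k=0$ it is just a value of $F$. A word of $W$ is \emph{isolated at $R$} if its value at every other top level is trivial.

\begin{lem}\label{lem:words}
Let $\omega(x;y_1,\dots,y_m;\ep_1,\dots,\ep_b)\in W$ be killed by each $\ep_i\mapsto1$, and fix a color for $x$. Let $F(h)\in\cN$ be defined by $\omega$ when the $y_i$ have colors $h\in H^m$. Let $t$ be a mixed difference of $F$.

For every coloring, every $g_0$ with the color of $x$ and every $r\in R^b$, some product of words $\omega(g_0;\dots)^{\pm1}$ is isolated at $R$ and has value $t(r)$. If $b=0$, this value is to be taken modulo the derived subgroup of $\langle F(H^m)\rangle$.
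\end{lem}

\begin{proof}
For $(g,g')\in\Phi^m\times\Phi^b$ put
\[
f(g,g')=\omega(g_0;g;g'_1r_1g_1'^{-1},\dots,g'_br_bg_b'^{-1}).
\]
For $z\in\Phi^{m+b}$, let $\Delta_zf$ be the function $v\mapsto f(vz)f(v)^{-1}$. It takes values in a normal subgroup $K$ if $f$ does, and also if $z\in K^{m+b}$. For each top level $R'\ne R$, choose a minimal normal subgroup $L(R')$ of $H$ inside $\varphi(R')\neq1$.

If $L(R')=L_i$, then $\varphi(R'_*)\supseteq L_i$. So there is $z\in(R'_*)^m\times1$ with any prescribed image in $L_i^m$. Applying one such operator for each such $R'$ makes $f$ trivial at all these levels. The $L_i$ commute, and the augmentation ideal of $\Z[L_i^m]$ is idempotent because $L_i$ is perfect. Hence $\prod_i(1-l_i)$ is an integral combination of products with any prescribed number of factors $l-1$, $l\in L_i^m$, for each $i$. We thus obtain a function, trivial at these levels, whose values at $R$ are the mixed differences of $F$ evaluated at the conjugates of $r$. If $b=0$ we are done, by Lemma~\ref{lem:abelian}.

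Let $b\geq1$ and let $p$ divide $|\cN|$. If $L=L(R')$ is abelian, then $p$ does not divide $|L|$, so $\varphi(R'_p)\supseteq L$. Choose $z_l\in1\times(R'_p)^b$ over each $l\in L^b$. By Lemma~\ref{lem:abelian}, a suitable power of the pointwise product $\prod_l\Delta_{z_l}f$ has the same values at $R$ as $f$. It takes values in $R'_p$. Do this for each such $R'$, and then raise to a power that kills the $p'$-parts and preserves the $p$-parts of all the nilpotent groups $R'/R'_*$. The result is isolated at $R$ and realizes the $p$-part of $t(r)$. Now multiply over $p$.
\end{proof}

\begin{cor}\label{cor:isolated}
Every $t(r)$ is the value of a word isolated at $R$.
\end{cor}

\begin{proof}
Represent $t$ by a word $\omega$ equal to its Brunnian part in the $\ep_i$, so that $t=F(h)$. Choose $l_i$ such that all entries of $hl_i$ lie in $D_i$ modulo $C_H(L_i)$. In the mixed difference, the terms with $S\ne\emptyset$ are trivial, since their colors do not generate $H$. So Lemma~\ref{lem:words} applies to $t$.

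For $b=0$ it remains to isolate the elements of $[\cN,\cN]$. If $\varphi(W)=1$, then $\cN$ is abelian. Otherwise $H$ is not small, while all its proper quotients are. So $L=\varphi(W)$ is its unique minimal normal subgroup and is non-abelian. Then $\cN$ is an extension of an abelian group by $L$, and $[\cN,\cN]$ is perfect. For each other top level $R'$, the group $R'_*\cap W$ maps onto $L$, so its image in $\cN$ contains $[\cN,\cN]$. The same is then true of an iterated commutator of all these groups.
\end{proof}

\begin{defn}
For $h\in H$, let $\cN(h)$ consist of the $t\in\cN$ with the following property. For every $n$, every coloring of $\Phi_n$ onto $H$, every $x_j$ of color $h$ and every $r\in R^b$, the element $t(r)$ is the value of a word of $Z_j$ isolated at $R$.
\end{defn}

This is a subgroup of $\cN$. It is stable under permuting the $\ep_i$ and under multiplying them by elements of $\Z H$. Let $N_j$ consist of the $w\in N$ all of whose components, at every top level, lie in $\cN(\varphi(x_j))$.

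\begin{lem}\label{lem:centralizer}
The group $N_j\cap Z_j$ has index $\exp O(n^{b-1}e^n)$ both in $N_j$ and in $N\cap Z_j$.
\end{lem}

\begin{proof}
By the definition of $\cN(h)$, words of $N_j\cap Z_j$ cancel the components of an element of $N_j$ at the sets avoiding the kept generators, one level at a time. So the first assertion follows from~\eqref{eq:size}. For $b=0$ we get $N_j\subseteq Z_j$.

Let $w\in N\cap Z_j$. The components at sets containing $j$ allow only $\exp O(n^{b-1}e^n)$ possibilities. Fix a set $I$ not containing $j$ and a color $h$ for $x_j$. Regard $w_I$ as a function $F$ on $H^{n-1}$, trivial at tuples that do not give a coloring. It comes from a word $\omega$ as in Lemma~\ref{lem:words}, which is a product of substitution instances of $w^{\pm1}$ fixing $x_j$. So the mixed differences of $F$ lie in $\cN(h)$ if $b\geq1$.

If $b=0$, the values of $F$ lie in the centralizer $\cC$ of $h$ in $\cN$. Words isolated at $R$ with values in $\cC$ commute with $x_j$ modulo $V$, and $V$ is central modulo the laws of $G$. So their commutators lie in $Z_j$. Thus $[\cC,\cC]\subseteq\cN(h)\subseteq\cC$, and the same conclusion holds.

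A function into an abelian group with vanishing mixed differences is determined, on each coset of $(L_1\cdots L_k)^{n-1}$, by its values where some $l_i$ is trivial. Modulo $\cN(h)$, therefore, $F$ is determined by at most $k(e/60)^{n-1}$ values. There are $O(n^b)$ functions $F$, and the second assertion follows.
\end{proof}

\section{Upper bounds}\label{upper}

If $b=0$, put $\cT=\cN$. In the rest of this section $b\geq1$, except in Definition~\ref{def:T} and Proposition~\ref{pro:upper}.

Let $\varphi$ be a coloring, and let $\ep_0,\dots,\ep_b$ be distinct generators of color $1$, in any order. Suppose that $\beta\in P(W)$ is killed by deleting any one of these strands. At $R$, the longitude of $\ep_i$ has the value $t_i(\ep_0,\dots,\widehat{\ep_i},\dots,\ep_b)$ for some $t_i\in\cN$, and the other longitudes are trivial. We call $\beta$ a \emph{model} for $(t_0,\dots,t_b)$.

\begin{defn}\label{def:T}
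For $b\geq1$, let $\cT$ be the subgroup of $\cN^{b+1}$ generated by the tuples that have a model. For $b\geq0$ and $h\in H^{b+1}$, put
\[
\cT(h)=\cT\cap\bigl(\cN(h_0)\times\dots\times\cN(h_b)\bigr).
\]
\end{defn}

We write $\cT_H$ when the group $H$ has to be shown. If the longitudes of $\beta$ and $\gamma$ have values in $N_\varphi$, then~\eqref{eq:product} reads, at $R$,
\begin{equation}\label{eq:affine}
u_j(\beta\gamma)=\beta u_j(\gamma)+u_j(\beta),\qquad\text{where }\beta\,t(r)=t(\beta r).
\end{equation}
For $b\geq2$, such a braid $\beta$ acts trivially on the abelianization of $R/R_*$. It then acts trivially on $N_\varphi$, and the longitudes are additive.

\begin{lem}\label{lem:reciprocity}
Let $\beta\in P(N)$, let $\varphi$ be a coloring, and let $I$ be a set of $b+1$ indices. If $b\geq2$, then $(u_i(\beta)_{I\setminus i})_{i\in I}\in\cT$. If $b=1$ and $I=\{i,j\}$, then $\bigl(u_i(\beta)_j,\,-u_j(\beta^{-1})_i\bigr)\in\cT$.
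\end{lem}

\begin{proof}
Cable $\beta$ by $x_i\mapsto\ep_ix_i$ for $i\in I$, where the $\ep_i$ are new generators of color $1$. Call the result $\hat\beta$, and let $\pi_i$ be the retraction for the strand $\ep_i$. The Brunnian part $\delta$ of $\hat\beta$ for these retractions is a model. For $b\geq2$, additivity shows that it gives the stated tuple.

Let $b=1$, $\gamma=\hat\beta\,\pi_i(\hat\beta)^{-1}$ and $\delta=\gamma\,\pi_j(\gamma)^{-1}$. We use~\eqref{eq:affine}. The braid $\gamma$ acts trivially modulo $\ncl{\ep_i}$, and the longitudes of $\pi_j(\gamma)^{-1}$ do not involve $\ep_j$. So $u_{\ep_i}(\delta)$ has the same $\ep_j$-component as $u_{\ep_i}(\gamma)=u_{\ep_i}(\hat\beta)$, namely $u_i(\beta)_j$.

Next, $u_{\ep_j}(\gamma^{-1})$ has the form $t(\ep_i)$ and is fixed by $\gamma$. Hence $u_{\ep_j}(\delta)=u_{\ep_j}(\gamma)=-u_{\ep_j}(\gamma^{-1})$, where $\gamma^{-1}=\pi_i(\hat\beta)\hat\beta^{-1}$. The braid $\pi_i(\hat\beta)$ preserves $\ep_i$-components, and its longitudes do not involve $\ep_i$. So the $\ep_i$-component of $u_{\ep_j}(\gamma^{-1})$ is $u_j(\beta^{-1})_i$.
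\end{proof}

Put
\[
\Sigma=\sum_R\sum_I\log|\cT|,\qquad\Sigma'=\sum_R\sum_I\log\bigl|\cT:\cT\bigl((\varphi(x_i))_{i\in I}\bigr)\bigr|,
\]
where $R$ runs over the top levels and $I$ over the sets of $b+1$ indices. The terms do not depend on the choice of $\varphi$ with kernel $R$.

\begin{pro}\label{pro:upper}
For every $b\geq0$,
\[
\Sigma'-\bigl(\Sigma-\log|P:P(V)|\bigr)-O(n^be^n)\ \leq\ \log|P_n(A)|\ \leq\ \Sigma'+O(n^be^n).
\]
\end{pro}

\begin{proof}
By~\eqref{eq:count}, \eqref{eq:PN} and Lemma~\ref{lem:centralizer}, we may replace $|P_n(A)|$ by the number of tuples $(u_j(\beta)N_j)_j$ with $\beta\in P(N)$. If $b=0$, Corollary~\ref{cor:isolated} gives $\prod_j|N:N_j|=\exp\Sigma'$ and $\prod_j|N_j:V|=\exp(\Sigma-\Sigma')$, and both bounds follow.

Let $b\geq1$. For each top level put $\fa^0_j=0$, $\fa_j^1=\cN(\varphi(x_j))$ and $\fa_j^2=\cN$. Let $K^\nu$ consist of the $\beta\in P(N)$ such that, for all $j$ and at all top levels, the components of $u_j(\beta)$ lie in $\fa_j^\nu$. For $b=1$, the chain rule gives $(\beta w)_s=\sum_iw_i(\partial_s\beta(x_i)\cdot\ep)$. So in all cases $P(N)$ preserves the group of elements whose components lie in $\fa_j^\nu$. By~\eqref{eq:affine}, the condition on $u_j$ is then the condition of fixing $0$ in an affine action. Thus each $K^\nu$ is a subgroup, and the number to be estimated is $|K^2:K^1|$.

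Write $\cT^\nu_I=\cT\cap\prod_{i\in I}\fa_i^\nu$. We claim that
\begin{equation}\label{eq:chain}
\log|K^{\nu+1}:K^\nu|\leq\sum_R\sum_I\log|\cT_I^{\nu+1}:\cT_I^\nu|+O(n^be^n).
\end{equation}
The components of $u_j$ at sets containing $j$ contribute only to the error term. For $b\ge2$ the claim is therefore immediate from Lemma~\ref{lem:reciprocity}.

For $b=1$, write $\fa=\fa^\nu$, $\fa'=\fa^{\nu+1}$ and $\cT[X,Y]=\cT\cap(X\times Y)$. Let $K_i$ be the subgroup of $K^{\nu+1}$ where the components of $u_j$ lie in $\fa_j$ for all $j>i$. Then $|K_i:K_{i-1}|$ is the number of possibilities for the components of $u_i$ modulo $\fa_i$. Fix a level and a pair $i<j$, and apply Lemma~\ref{lem:reciprocity}, remembering that these groups are closed under inversion. The component $(u_i)_j$ has at most $|\cT[\fa_i',\fa_j]:\cT[\fa_i,\fa_j]|$ possible classes on $K_i$. The component $(u_j)_i$ has at most $|\cT[\fa_i',\fa'_j]:\cT[\fa'_i,\fa_j]|$ possible classes on $K_j$. The product is $|\cT^{\nu+1}_{\{i,j\}}:\cT^\nu_{\{i,j\}}|$, which proves~\eqref{eq:chain}.

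The case $\nu=1$ is the upper bound. By~\eqref{eq:size} and~\eqref{eq:PN}, $\log|K^2:K^0|=\log|P:P(V)|+O(n^be^n)$. So the case $\nu=0$ gives the lower bound.
\end{proof}

It remains to prove that $\log|P:P(V)|\geq\Sigma-O(n^be^n)$. For this we need to know how longitudes change under conjugation. If the longitudes of $\beta$ have values in $N_\varphi$, put
\[
\tau(\beta)=\sum_ju_j\otimes X_j\in(N_\varphi\otimes M)_H,
\]
where we take coinvariants for the diagonal action. This tensor determines the values of the $u_j$. For $t\in\cT$ and $r_0,\dots,r_b\in R$ put
\[
t[r_0,\dots,r_b]=\sum_it_i(r_0,\dots,\widehat{r_i},\dots,r_b)\otimes\partial r_i.
\]
This is additive in each class $r_i\in R/[R,R]\subseteq M$. A model for $t$ has $\tau=t[\ep_0,\dots,\ep_b]$.

\begin{lem}\label{lem:tau}
The following statements hold.
\begin{enumerate}
\item For $\alpha\in B_n$, we have $\tau(\alpha\beta\alpha^{-1})=\alpha\tau(\beta)$, the left side being taken for the coloring $\varphi\alpha^{-1}$.
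\item For a color-preserving cabling $\theta$, we have $\tau(\beta^\theta)=\theta\tau(\beta)$.
\item Fix disjoint intervals $c$ lying in $R$. Then $\tau$ is additive on the braids for which it is a sum of tensors $t[r_0,\dots,r_b]$ with all $\partial r_i\in\sum_c\Z H\partial c$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $\alpha=\sigma_i$ and $h_j=\varphi(x_j)$. By~\eqref{eq:conj}, applying $\alpha^{-1}$ to the terms $i$ and $i+1$ of the left side gives
\[
h_iu_{i+1}\otimes\bigl((1-h_ih_{i+1}h_i^{-1})X_i+h_iX_{i+1}\bigr)+\bigl(h_i(h_{i+1}^{-1}-1)u_{i+1}+u_i\bigr)\otimes X_i.
\]
This equals $u_i\otimes X_i+u_{i+1}\otimes X_{i+1}$. Statement (2) follows from $\partial c=\sum\varphi(s_j)X_j$. In (3), the longitudes vanish outside the intervals and have the form $\varphi(s_j)^{-1}w_c$ on $c$. Then~\eqref{eq:Y} telescopes, and the braid fixes each $c$ modulo $R_*$. Now use~\eqref{eq:affine}.
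\end{proof}

\section{Non-abelian chief factors}\label{nonabelian}

We use three results on finite permutation groups.

\begin{enumerate}
\item[(LS)] \cite[Theorem 2]{LS}. If a primitive group of degree $v$ has a non-identity element moving fewer than $v/3$ points, then it lies between $\Alt(m)^r$ and $\Sym(m)\wr\Sym(r)$, acting on $r$-tuples of $s$-subsets of an $m$-set.
\item[(DM)] \cite[Theorem 5.2B]{DM}. For fixed $r$ and large $|\Omega|$, a subgroup of $\Sym(\Omega)$ of index less than $\binom{|\Omega|}r$ preserves a set $Z$ with $|Z|<r$ and contains $\Alt(\Omega\setminus Z)$.
\item[(Ba)] \cite[Unaffected Stabilizer Theorem]{Ba}. Let $\Gamma$ be a permutation group with orbits of length at most $v$. Let $\Gamma\to\Sym(m)$ have image containing $\Alt(m)$, where $m>\max\{8,2+\log_2v\}$. Call a point unaffected if the image of its stabilizer contains $\Alt(m)$. Then the image of the pointwise stabilizer of all unaffected points contains $\Alt(m)$.
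\end{enumerate}

A level $R$ is \emph{typical} if each conjugacy class of $\Phi/R$ contains the images of at least $n/2e$ generators. This property is invariant under $B_n$ and passes to larger levels. All but an exponentially small fraction of $e^n$ of the top levels are typical.

Let $\cM$ be the set of typical levels $R$ such that $\Phi/R$ has a unique minimal normal subgroup $L=R^+/R$, which is non-abelian. Let $\Pi(R)$ be the product over $j$ of the sizes of the $L$-conjugacy classes of $x_jR$. Then $\Pi(R)\geq2^{n/2e}$, and the orbit of $R$ under $P(R^+)$ has at most $\Pi(R)$ elements.

Let $q_0$ be the exponent of $\overline G$, and put $K^\flat=K_*\cap[K,K]K^{q_0}$ for each level $K$. Fix $a$ such that $\log_2|P:P(K^\flat)|\leq n^{a-1}$ for all $K$.

\begin{pro}\label{pro:alt}
There are a constant $c_0>0$ and a partition of $\cM$ into \emph{classes} with the following properties.
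\begin{enumerate}
\item The class $\Omega$ of $R$ lies in the orbit of $R$ under $P(R^+)$, its translates under this group are classes, and $|\Omega|\geq c_0\Pi(R)$.
\item Let $\Omega_0\subseteq\Omega$ with $|\Omega_0|\geq n^a$. Every even permutation of $\Omega_0$ is induced by a braid lying in $P(K^\flat)$ for each level $K$ contained in no member of $\Omega_0$.
\end{enumerate}
\end{pro}

\begin{proof}
Let $R\in\cM$ be the kernel of $\varphi$, and put $\Delta=P(R^+)$ and $\Pi=\Pi(R)$. If $K\not\subseteq R$ is a level, then $K\cap R^+$ maps onto $L$. By Lemma~\ref{lem:orbit}, the longitudes of $\Delta\cap P(K)$ take at least $|L|^{n-e^4}$ values modulo $R$. So there are at least $|L|^{-e^4}\Pi$ maps $\varphi\beta$ with $\beta$ in this group. Passing to kernels, we get
\begin{equation}\label{eq:big}
\text{the orbit of $R$ under $\Delta\cap P(K)$ has at least $c_0\Pi$ elements,}
\end{equation}
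with $c_0$ depending only on $e$. Partition the $\Delta$-orbit of $R$ into the translates of a minimal block $\Omega\ni R$ with $|\Omega|\geq2$. The stabilizer $\Delta_\Omega$ is primitive on $\Omega$. Taking $K\in\Omega\setminus\{R\}$ in~\eqref{eq:big} proves (1), and shows that all non-trivial suborbits have size at least $c_0|\Omega|$.

We next find an element of small support. After applying a braid, the tuple $\varphi$ begins with at least $n/2e^2$ copies of some $g\in L\setminus\{1\}$. The class $g^L$ generates a perfect group. So there is a bounded $s\equiv1\pmod e$ such that some $s$ of its elements have product $1$. Among the initial copies take disjoint intervals $c$ of length $e$ and $c_1,\dots,c_m$ of length $s$, leaving at least one copy unused. Regard these intervals as single strands.

Each $\ncl{c_i}$ maps onto $L=[L,L]$. Hence there is a word $w$ in the strands other than $c$ that lies in all the $\ncl{c_i}$ and such that $\varphi(w)\in L$ does not commute with $g$. Let $\beta=\beta_c(w)\in\Delta$. The map $\varphi\beta$ agrees with $\varphi$ on $\Phi_c$, which maps onto $\Phi/R$, but differs from it on $c$. So $\beta$ moves $R$.

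Deleting any $c_i$ kills $\beta$. Therefore $\beta\in P(\ker\psi)$ whenever $\psi$ kills two of the $c_i$. Among the $\Pi$ tuples $\psi$ with $\psi(x_j)\in\varphi(x_j)^L$, at most $(m+1)(1-|L|^{-s})^{m-1}\Pi$ fail to do so. For a suitable bounded $m$ this is less than $|\Omega|/3$. Then $\beta$ fixes a point of $\Omega$, so it lies in $\Delta_\Omega$, and (LS) applies. Unless the action is the natural one, the groups in (LS) have a non-trivial suborbit of size $o(|\Omega|)$. Hence $\Delta_\Omega$ induces at least $\Alt(\Omega)$.

Let $K$ be contained in no member of $\Omega_0$. The image of $\Delta_\Omega\cap P(K)$ has index at most $2e^n=|\Omega|^{O(1)}$ in $\Sym(\Omega)$. By (DM), it preserves a bounded set $Z$ and contains $\Alt(\Omega\setminus Z)$. There are at most $1/c_0$ translates of $\Omega$. So~\eqref{eq:big} shows that the members of $\Omega_0$ have orbits of size at least $c_0^2\Pi$ under this group, whence $Z\cap\Omega_0=\emptyset$. The normal subgroup $\Delta_\Omega\cap P(K^\flat)$ has index less than $|\Alt(\Omega\setminus Z)|$, so its image also contains $\Alt(\Omega\setminus Z)$.

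Now let the stabilizer of $\Omega_0$ in $\Delta$ act on the union of the coset spaces $P/P(K^\flat)$, over all levels $K$. Its action on $\Omega_0$ factors through this action. For $K$ as above, we have shown that the trivial coset is unaffected. Thus (Ba) gives (2).
\end{proof}

Mark $en^a$ members of each class. A top level is \emph{regular} if it is typical and lies in no marked level. A level of index $m$ contains $O((e/m)^n)$ top levels, and the marked levels of index $m$ number $O(n^am^n2^{-n/2e})$. So only $O(e^n/n)$ top levels are not regular.

Fix a regular level $R=\ker\varphi$. Let $L_1,\dots,L_k$ be as in Section~\ref{words}, and put $R_i=\varphi^{-1}(C_H(L_i))\in\cM$. Choose disjoint sets $\Omega_i$, each consisting of $R_i$ and $n^a$ marked members of its class.

No member of $\Omega_i$ lies in a member of $\Omega_j$ if $j\neq i$. Indeed, the latter would contain $R_i^+\supseteq R$, so it would be $R_j$. This is impossible because $L_j\subseteq C_H(L_i)$.

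By Proposition~\ref{pro:alt} for $\Omega_i$, choose a braid $\gamma_i$ that moves $R_i$. It lies in $P(K)$ for $K\in\Omega_j$, $j\neq i$. For $\emptyset\ne S=\{i_1<\dots<i_r\}$ put $\gamma_S=\gamma_{i_r}\cdots\gamma_{i_1}$ and $\varphi_S=\varphi\gamma_S$. If $i\in S$, then $\varphi_S$ modulo $C_H(L_i)$ is a map $\psi_i$ depending only on $i$. Its kernel is a marked member of $\Omega_i$. In particular, $\ker\psi_i$ contains neither $R$ nor any other $\ker\psi_j$, and $\ker\varphi_S\neq R$.

\begin{lem}\label{lem:isolate}
Let $R_*\subseteq K\subseteq R$, with $K$ normal in $\Phi$. Let $\beta\in P(WR)$ satisfy $\varphi\beta=\varphi$ and lie in $P(\gamma_S^{-1}K)$ for all $S\ne\emptyset$. Then some braid with the same longitudes as $\beta$ modulo $K$ is trivial at every level that, for some $i$, lies in no member of $\Omega_i$.
\end{lem}

\begin{proof}
As $WR\subseteq R_i^+$ and $\beta$ fixes $R_i$, it preserves the class $\Omega$ of $R_i$. It fixes each point of the bounded set $Z$ of members of $\Omega$ containing $R$ or some $\ker\varphi_S$. Multiply $\beta$ on the left by a braid from Proposition~\ref{pro:alt} for $\Omega\setminus Z$, so that it fixes all points of $\Omega\cap\bigcup_j\Omega_j$. This changes neither the hypotheses nor the longitudes modulo $K$. Nor does it affect the class of another $R_j$: a member of $\Omega$ containing a member of that class contains $R_j^+\supseteq R$. We may thus assume that $\beta$ fixes every $\Omega_i$ pointwise.

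Put $\beta_0=\beta$ and $\beta_i=\gamma_i\beta_{i-1}^{-1}\gamma_i^{-1}\beta_{i-1}$. The braids trivial at all levels lying in no member of $\Omega_i$ form a group. It contains $\gamma_i$ and is normalized by $\beta$ and all the $\gamma_j$, so it contains $\beta_k$. Finally, $\beta_k\beta^{-1}$ is a product of elements $\gamma_S\beta^{\pm1}\gamma_S^{-1}\in P(K)$.
\end{proof}

A regular level $R'$ that lies in a member of every $\Omega_i$ lies in every $R_i$. Hence
\begin{equation}\label{eq:left}
\text{such an $R'$ equals $R$, or $\varphi(R')$ contains an abelian minimal normal subgroup.}
\end{equation}

\section{Abelian chief factors}\label{abelian}

Let $\varphi$ be a coloring, $L$ an abelian minimal normal subgroup of $H$, and $h\in L\setminus\{1\}$. Let $p$ be a prime not dividing $|L|$, let $q$ be the $p$-part of $q_0$, and put $\Lambda=(\Z/q)H$. A \emph{block} is an interval of $e$ generators of the same color. Blocks lie in $R$.

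Let $\cC$ be a set of disjoint blocks, containing a set $\cA$ of consecutive blocks of color $h$. We assume that $|\cA|$ exceeds a suitable constant depending only on $G$. We also assume that the colors of the generators outside all blocks generate $H$, and that one of these generators, $y$, has color $h$.

The $\partial c$ with $c\in\cC$ form a basis of a free $\Lambda$-submodule $M_0$ of $M/qM$. For $c\in\cA$, $c'\in\cC\setminus\{c\}$ and $\lambda\in(1-h)\Lambda$, let $E_{c,c'}(\lambda)$ be the automorphism of $M_0$ that adds $\lambda\,\partial c'$ to $\partial c$ and fixes the other basis vectors. Let $\cS_L$ be the set of typical levels $R'$ with $L\subseteq\varphi(R')$.

\begin{pro}\label{pro:elementary}
Each $E_{c,c'}(\lambda)$ is induced by a braid in $P(R)$ that is trivial at all levels of $\cS_L$.
\end{pro}

\begin{proof}
Let $E$ be the group generated by the $E_{c,c'}(\lambda)$, and let $\cG$ be the stabilizer of $M_0$ in $P(R)$.

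\emph{Step 1: the group $E$.} We have $(1-h)\Lambda=\delta\Lambda$ for an idempotent $\delta\in(\Z/q)\langle h\rangle$, and $1-h$ acts invertibly on $\delta\Lambda$. Up to the sign convention, the commutator of $E_{c,c'}(\lambda)$ and $E_{c',c''}(\mu)$ is $E_{c,c''}(\lambda\mu)$. So $E$ is perfect, and it is the normal closure of $E_{c,c'}(\delta\Lambda)$ for any distinct $c,c'\in\cA$.

Call $\eta=\prod_{c'\in\mathcal D}E_{c,c'}(\nu_{c'})$ \emph{good} if $\mathcal D\subseteq\cA\setminus\{c\}$ misses at least two blocks of $\cA$ and some $\nu_{c'}$ is a unit of the ring $\delta(\Z/q)\langle h\rangle$. For this $c'$ and $c''\in\cA\setminus(\mathcal D\cup\{c\})$, the commutator of $\eta$ with $E_{c',c''}(\lambda)$ is $E_{c,c''}(\pm\nu_{c'}\lambda)$. Hence $[\eta,E]$ has normal closure $E$.

Put $f=2\lfloor1/c_0\rfloor!$, and take an odd prime $r>f$ with $|\cA|\geq r+3$. The $E_{c,c'}(\delta)$ with $c,c'\in\cA$ generate an image of $\mathrm{SL}_{|\cA|}(\Z)$. This contains the image of a permutation matrix that is an $r$-cycle. That element is an $f$-th power, and its commutator with a suitable $E_{c,c'}(\delta)$ is good. So $E$ is generated by $f$-th powers.

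\emph{Step 2: $\cG$ induces at least $E$.} Let $d$ be a block or a product of consecutive blocks of $\cC$, and let $c\in\cA$ lie outside $d$. Put $v=x_sy^{-1}$ with $x_s$ in $c$. Then $v\in R$, and $\partial v$ is a difference of two basis vectors of $M$. Suppose that $w\in R\cap\Phi_d$ satisfies $\partial w=\mu\,\partial v$. By~\eqref{eq:interval} and Lemma~\ref{lem:push}, $\beta_d(w)$ acts on $M_0$ by
\begin{equation}\label{eq:move}
\partial c\mapsto\partial c+(h^{-1}-1)\overline\mu\,\partial d.
\end{equation}
It fixes the other basis vectors, since the blocks inside $d$ are conjugated by an element of $R$. Every $\mu\in\Z H$ occurs, and the claim follows on taking $d=c'$.

\emph{Step 3: one level.} We show that, for $R'\in\cS_L$, some element of $\cG$ trivial at $R'$ induces a good element. At most $e^2$ of the $x_j$ suffice to generate $\Phi/(R\cap R')$, and some $e$ consecutive blocks of $\cA$ avoid them. By the pigeonhole principle, the product $d$ of some consecutive ones among these lies in $R'$. Moreover, there is $g\in R'\cap\Phi_d$ with $\varphi(g)=h$.

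Let $w\in R'\cap\Phi_d$ and $\beta=\beta_d(w)\in P(R')$. On the Fox module $M'$ of $R'$, the map $\beta-1$ sends $M'$ into the submodule generated by $\partial w$ and $\partial d$. It sends $\partial w$ into the submodule generated by $\partial d$, and it kills $\partial d$. So $\beta$ is unipotent on $R'/[R',R']$. For each prime $p'$, it therefore induces an automorphism of $p'$-power order of the group $R'/R'_{p'}$; here $p'$ denotes a single prime. By~\eqref{eq:product}, its order modulo $P(R'_{p'})$ is also a power of $p'$.

Take $c$ and $v$ as in Step 2, and put
\[
w=\bigl(g^m\,(vgv^{-1})^{-m}\bigr)^{m'}.
\]
Here $m$ is a large power of $p$ with $h^m=h$, and $m'$ is prime to $p$ and highly divisible by the other primes dividing $q_0$. The choice of $m$ puts $\beta_d(w)$ in $P(R'_p)$, and that of $m'$ puts it in all the other $P(R'_{p'})$. So it is trivial at $R'$. Since $\partial w=m'(h-1)\partial v$, the element~\eqref{eq:move} is good.

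\emph{Step 4: all levels.} Let $\Gamma_m$ consist of the elements of $\cG$ trivial at the levels of $\cS_L$ of index at most $m$. It is normal in $\cG$. We prove by induction that it induces at least $E$, starting from $\Gamma_0=\cG$.

Let $\Gamma'$ be the normal subgroup of $\cG$ consisting of the elements of $\Gamma_{m-1}$ that stabilize each $R'\in\cS_L$ of index $m$. If such an $R'\neq\Phi$ is not in $\cM$, then it is the intersection of two larger levels, or it contains $R''_*$ for a larger level $R''$. In either case all of $\Gamma_{m-1}$ stabilizes it.

If $R'\in\cM$, then $R'^+\in\cS_L$, so $\Gamma_{m-1}\subseteq P(R'^+)$. The whole class of $R'$ lies in $\cS_L$, because the quotients of $R'^+/R'$ have no non-trivial abelian normal subgroups. For $\gamma\in\Gamma_{m-1}$, the power $\gamma^f$ preserves each such class and permutes it evenly. It fixes the members containing $R$. We undo its action on the other members by braids from Proposition~\ref{pro:alt}. These lie in $P(R^\flat)$, so they act trivially on $M_0$. They are also trivial at all levels of index at most $m$ outside the class. Thus $\Gamma'$ induces all $f$-th powers of elements of $E$, and hence at least $E$.

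For $R'\in\cS_L$ of index $m$, the group $\Gamma'\cap P(R'_*)$ is normal in $\Gamma'$. It contains the commutators of $\Gamma'$ with the braid of Step 3, so it induces at least $E$ by Step 1. Since $E$ is perfect, an iterated commutator of all these normal subgroups still induces at least $E$. It lies in $\Gamma_m$.
\end{proof}

\section{The order of the braid group image}\label{order}

We now construct the braids needed for the lower bound. For a regular level $R$, let $\Gamma(R)$ be the group of pure braids that stabilize $R$ and are trivial at every other regular level. The groups $\Gamma(R)$ contribute independently: modulo the braids trivial at all regular levels, they generate their direct product.

\begin{lem}\label{lem:realize}
Let $b\geq1$ and let $R=\ker\varphi$ be regular. After transporting all the data by a suitable braid, the following holds for a set of \emph{admissible} indices, containing all but boundedly many.

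For admissible $j$, the interval $c_j=x_{j-e+1}\cdots x_j$ is a block, and the colors of the generators before it generate $H$. If $t\in\cT$ and $c_{j_0},\dots,c_{j_b}$ are disjoint with admissible indices, then some $\beta\in\Gamma(R)$ has $\tau(\beta)=t[c_{j_0},\dots,c_{j_b}]$.
\end{lem}

\begin{proof}
We use the notation of Section~\ref{nonabelian}. Let $\xi\colon\Phi\to X$ be the epimorphism obtained by combining $\varphi$ and all the $\varphi_S$. The group $X$ has bounded order and exponent dividing $e$. Call a conjugacy class of $X$ \emph{frequent} if it contains at least $n/(2e|X|)$ entries of $\xi$. Since $R$ is typical and the $\gamma_S$ are pure, the frequent classes map onto $H$ under $\varphi$ and under each $\varphi_S$.

Let $X_0$ be the normal subgroup generated by the frequent classes. Consider $X_0$, $\xi(R)$ and the groups $\xi(\ker\psi_j)$ with $j\neq i$. Each has an image under $\psi_i$ that contains $L_i$, so the same is true of their intersection. Hence every color $h\in H$ has a lift in $X_0$ whose image under $\psi_i$ lies in $D_i$, for every $i$. This lift is a product of boundedly many elements of frequent classes.

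Fix models for a finite set of generators of $\cT$. By Lemma~\ref{lem:tau}(1), we may move the strands $\ep_0,\dots,\ep_b$ of a model to its right end, in any order. By Lemma~\ref{lem:pattern}, we may assume that $\xi$ begins with a bounded pattern consisting of:
\begin{itemize}
\item generators whose colors generate $H$;
\item for each strand of each model other than the $\ep_i$, in order, an interval whose image under $\xi$ is the above lift of its color;
\item for each $h\neq1$ in an abelian minimal normal subgroup, a long run that is constant for $\xi$ and has color $h$, providing $y$ and $\cA$ as in Section~\ref{abelian}.
\end{itemize}
The pattern is followed by at most $|X|$ constant runs. Call $j$ admissible if $c_j$ lies in one of these. Let $\cC$ consist of $c_{j_0},\dots,c_{j_b}$ and the blocks of all the sets $\cA$. All these blocks lie in $\ker\xi$.

By Lemma~\ref{lem:tau}(3), we may assume that $t$ is the $p$-part of one of the chosen generators, for a prime $p$. Cable a power of its model, sending the $\ep_i$ to any distinct blocks $d_0,\dots,d_b$ of $\cC$ and the other strands to their intervals. We get a braid in $P(W)$ with $\tau=t[d_0,\dots,d_b]$. It is trivial at each $\ker\varphi_S$, because for $i\in S$ the $\varphi_S$-colors of the intervals used lie in the preimage of $D_i$. By Lemma~\ref{lem:isolate} with $K=R_*$, we may assume that it is trivial at every level that, for some $i$, lies in no member of $\Omega_i$.

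Let $L$ be an abelian minimal normal subgroup. By Lemma~\ref{lem:abelian}, we may assume that $p$ does not divide $|L|$. Take a braid $\gamma$ from Proposition~\ref{pro:elementary} inducing $E_{c,c'}(1-h)$, where $c$ occupies one slot of the tensor and $c'$ occupies none. Replacing $\beta$ by $[\gamma,\beta]$ replaces $\partial c$ by $(1-h)\partial c'$ in that slot, by Lemma~\ref{lem:tau}. The new braid is trivial at all levels of $\cS_L$.

Earlier trivialities are preserved. Indeed, each $\cS_{L'}$ is invariant under $P(R)$. Moreover, $\gamma$ fixes every $\Omega_i$ pointwise, since $L\subseteq C_H(L_i)$ and the class of $R_i$ therefore lies in $\cS_L$.

Using distinct auxiliary blocks along the way, we can thus realize
\begin{equation}\label{eq:terms}
t[\mu_0c_{j_0},\dots,\mu_bc_{j_b}]
\end{equation}
whenever each $\mu_s$ is a product of factors $1-h$, at most one for each abelian minimal normal subgroup $L$, with $h\in L\setminus\{1\}$. If every such $L$ is used in some slot, the braid lies in $\Gamma(R)$ by~\eqref{eq:left}.

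Finally, put $f_L=|L|^{-1}\sum_{h\in L}(1-h)$, a central idempotent of $\Lambda$. By Lemma~\ref{lem:abelian}, applying $1-f_L$ in all slots kills $t[r_0,\dots,r_b]$. So this tensor is a signed sum of those obtained by applying $f_L$ in a non-empty set of slots. Doing this for each $L$ writes $t[c_{j_0},\dots,c_{j_b}]$ as an integral combination of tensors~\eqref{eq:terms} in which every $L$ is used.
\end{proof}

\begin{pro}\label{pro:lower}
We have $\log|P:P(V)|\geq\Sigma-O(n^be^n)$.
\end{pro}

\begin{proof}
Only $O(e^n/n)$ top levels are not regular, so their contribution to $\Sigma$ is $O(n^be^n)$. For $b\geq1$ it is enough to show, for each regular $R$, that $\Gamma(R)$ has at least $|\cT|^{\binom n{b+1}-O(n^b)}$ cosets modulo $P(R_*)$.

\emph{The case $b\geq2$.} There are $\binom n{b+1}-O(n^b)$ sets $J$ of admissible indices with disjoint blocks. Consider the braid of Lemma~\ref{lem:realize} for $J$ and $t$. Its components $((u_i)_{I\setminus i})_{i\in I}$ vanish unless $I$ has one element in each block of $J$, in which case $I\leq J$ entrywise. For $I=J$ they determine $t$, because $X_j$ has a unit coefficient in $\partial c_j$. Longitudes are additive, so the bound follows by triangularity.

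\emph{The case $b=1$.} Let $\Gamma_j$ consist of the $\beta\in\Gamma(R)$ whose longitudes at $R$ lie in $N_\varphi$ and in the image of $\Phi_j$, and vanish for indices greater than $j$. By~\eqref{eq:Y} and~\eqref{eq:affine}, this is a subgroup. Fix an admissible $j$, and let $\Gamma'\subseteq\Gamma_j$ be generated by the braids with $\tau=t[c_i,c_j]$, where $t\in\cT$ and $i\leq j-e$ is admissible.

Modulo $R_*$, these braids fix $c_j$ and act trivially on $\Phi_{j-e}$ modulo $\ncl{c_j}$. Their longitudes of index at most $j-e$ are sums of values at conjugates of $c_j$. The longitude $u_j$ is a sum of such values and of values at elements of $R\cap\Phi_{j-e}$. By~\eqref{eq:affine}, the same holds throughout $\Gamma'$, and
\[
\beta\mapsto\bigl((u_s)_j,\,(u_j)_s\bigr)_{s\leq j-e}
\]
is a homomorphism on $\Gamma'$. It vanishes on $\Gamma'\cap\Gamma_{j-1}$. By triangularity, its image has at least $|\cT|^{j-O(1)}$ elements. Multiplying the resulting bounds for $|\Gamma_j:\Gamma_{j-1}|$ gives the claim.

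\emph{The case $b=0$.} Let $R$ be regular with $\cN\neq1$. By Lemma~\ref{lem:abelian}, $H$ has no abelian minimal normal subgroup. Map $\Phi$ to the group $\Psi_0/(\cdot)_*$ attached to the coloring of $\Psi_0$, by $x_j\mapsto y_{\varphi(x_j)}$, and let $K$ be the kernel. It has bounded index, $R_*\subseteq K\subseteq R$, and $WK/K\simeq\cN$. The group
\[
K_1=WK\cap\bigcap_{S\neq\emptyset}\gamma_S^{-1}K
\]
also has bounded index. It maps onto $WK/K$ by Corollary~\ref{cor:isolated}.

By Lemma~\ref{lem:orbit}, the longitudes of $P(K_1)$ take at least $|\cN|^{n-O(1)}$ values modulo $K$. The stabilizer of $\varphi$ in $P(K_1)$ has index at most $\Pi_R$, where $\Pi_R=1$ if $\varphi(W)=1$. Otherwise $R\in\cM$, as in the proof of Corollary~\ref{cor:isolated}, and $\Pi_R=\Pi(R)$. By Lemma~\ref{lem:isolate} and~\eqref{eq:left}, $\Gamma(R)$ has at least $|\cN|^{n-O(1)}/\Pi_R$ cosets modulo $P(R_*)$.

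All these braids stabilize every regular level. The missing factors $\Pi_R$ come from braids that permute the regular levels. In a class of top levels, either no member is regular or all unmarked members are. Proposition~\ref{pro:alt} provides the alternating group on the regular members of each class, independently for different classes. Since $\log(m!/2)\geq m(\log m-2)$, this contributes at least $\log\Pi(R)-O(1)$ for each regular $R\in\cM$. In total we obtain $n\log|\cN|-O(1)$ for each regular level.
\end{proof}

\begin{thm}\label{thm:main}
Let $A$ be a finite non-classical skew brace. Then
\[
\log\frac{|B_n(A)|}{n!}=Cn^{b+1}e^n+O(n^be^n),
\]
where
\begin{equation}\label{eq:C}
C=\frac1{(b+1)!\,e^{b+1}}\sum_H\frac1{|\Aut H|}\sum_{h\in H^{b+1}}\log|\cT_H:\cT_H(h)|
\end{equation}
and $H$ runs over the groups of order $e$ in $\fV$, up to isomorphism. Moreover, $C>0$.
\end{thm}

\begin{proof}
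Propositions~\ref{pro:upper} and~\ref{pro:lower} give $\log|P_n(A)|=\Sigma'+O(n^be^n)$. A top level with quotient $H$ is the kernel of $|\Aut H|$ colorings. The number of colorings with $b+1$ prescribed entries is $e^{n-b-1}(1+O(2^{-n}))$. This gives the formula.

To see that $C>0$, we first show that the projection $\cT\to\cN$ is onto. Let $b\geq1$. Consider the top levels with quotient $H$ that contain $x_1,\dots,x_{b+1}$; their number is at least a constant times $e^n$. Let $B$ be the group of words in $W\cap\langle x_2,\dots,x_n\rangle$ killed by each of $x_2,\dots,x_{b+1}\mapsto1$. By Corollary~\ref{cor:isolated}, followed by taking Brunnian parts, $B$ maps onto the product of the groups $\cN$ over these levels.

The $w\in B$ with $\beta_{x_1}(w)\in P(W)$ form a subgroup of index at most $|P:P(W)|$. By~\eqref{eq:W}, this is $\exp o(e^n)$. So the subgroup maps onto at least one factor $\cN$. The corresponding braids $\beta_{x_1}(w)$ are models, which proves the surjectivity.

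Suppose that $C=0$. Then $\cN(h)=\cN$ for all $H$ and $h$. Take $w\in\Phi_n$, isolated at some level and with value $t(r)\neq1$ there, so that $w\notin V$. At each top level of $\Phi_{n+1}$, the value of $w$ is trivial or of the form $t(r)$. So $w$ is congruent modulo $V$ to a product of isolated words in $Z_{n+1}$. Hence $[w,x_{n+1}]$ is a law of $G$. As $w$ does not involve $x_{n+1}$, it is a law of $\overline G$, a contradiction.
\end{proof}

The groups $\cT_H$ lie in $\fV$, so only primes dividing $|\overline G|$ occur in~\eqref{eq:C}. This completes the proof of the theorem of the introduction.

In the examples we use the fact that $e\geq|\overline G:C_{\overline G}(F)|$ for every chief factor $F$ of $\overline G$. Indeed, a bound on these indices passes to subgroups, quotients and finite direct products of groups with a nilpotent normal subgroup of index at most $e$.

\begin{exa}\label{exa:frobenius}
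Let $G=F\rtimes C_m$, where $m\geq2$ and $C_m$ acts faithfully and irreducibly on the elementary abelian $p$-group $F$. Then $e=m$, and the words of $W$ take their values in $F$. So $W/V$ is a semisimple $\Phi$-module built from copies of $F$, and only $H=C_m$ contributes. Words are affine in the $F$-coordinates, with Fox derivatives as coefficients.

Thus $b=1$, and $\cN$ is a non-zero ideal of the quotient of $(\Z/p)H$ by the $m$-th cyclotomic polynomial. It is invariant under $\Aut H$, so it is the whole ring, of order $p^{|\Aut H|}$. By Lemma~\ref{lem:push}, $\cT=\{(\lambda,\overline\lambda)\}$. Also $\cN(1)=\cN$, and $\cN(h)=0$ for $h\neq1$, since $h$ has no non-zero fixed points on $F$. Therefore
\[
\log|B_n(A)|=\tfrac12(1-m^{-2})(\log p)\,n^2m^n+O(nm^n).
\]
This covers $G=\Alt(4)$ and all non-classical skew braces whose size is a product of two primes. For size $2p$, where $|B_2(A)|=4p$, the leading term is $\frac38(\log p)\,n^22^n$.
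\end{exa}

\begin{exa}\label{exa:simple}
Let $G$ be a non-abelian simple group. Then $e=|G|$, and $W/V$ is a direct power of $G$. So no $\Theta_\varphi$ has a non-trivial abelian normal subgroup. It follows that $b=0$ and that only $H=G$ contributes, with $\cN=G$ and $\cN(h)=C_G(h)$. Hence
\[
\log|B_n(A)|=\frac{n\,|G|^{n-1}}{|\Aut G|}\sum_{g\in G}\log|g^G|+O(|G|^n).
\]
\end{exa}

\begin{question}
Does the asymptotic formula of Theorem~\ref{thm:main} have an analogue for every finite non-degenerate solution, not necessarily coming from a skew brace?
\end{question}

\end{document}
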